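\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{untheorem}{Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Rr{\mathbb{R}}
\def\Tt{\mathbb{T}}
\def\Zz{\mathbb{Z}}
\def\LLL{\mathcal{L}}
\def\PPP{\mathcal{P}}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A short proof of the superdensity theorem]
{A short proof of the superdensity theorem\\
of Beck and Chen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beck and Chen showed that the superdense geodesics on a finite polysquare surface are exactly those of badly approximable slope.
We give a short proof of their theorem, with an explicit constant.
We view the surface as a covering of the torus, and count the points of each fibre that lie near a geodesic segment.
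Connectedness raises the count by one in some fibre, and the flow carries this gain to all fibres.

The argument needs no interval exchange transformations and no Teichm\"{u}ller theory.
Its tools are path lifting, the intermediate value theorem and Minkowski's convex body theorem.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}\label{sec1}

A line of irrational slope is dense in the torus $\Tt^2=\Rr^2/\Zz^2$, and the speed at which it fills the torus depends on the arithmetic of the slope.
Following Beck, Chen and Yang~\cite{BCY}, we call a unit speed geodesic $\LLL(t)$, $t\ge0$, on a flat surface \textit{superdense} if there is a constant $C>0$ such that, for all integers $n\ge1$, every point of the surface lies within distance $1/n$ of the segment $\LLL([0,Cn])$.
An irrational number is \textit{badly approximable} if its continued fraction digits are bounded.
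The classical link between the two notions comes from \cite[Theorem~26]{K}.

\begin{untheorem}[Khinchin]
The superdense geodesics on $\Tt^2$ are precisely those of badly approximable slope.
\end{untheorem}

A finite \textit{polysquare surface} $\PPP$ is made from $s$ closed unit squares by gluing, by translations, the right edges to the left edges in pairs and the top edges to the bottom edges in pairs.
The surface is required to be connected, in the sense that one can pass from any square to any other across glued edges.
The corners of the squares are the \textit{vertices} of~$\PPP$.
They may be singular, and two nearby parallel geodesics that pass on opposite sides of a vertex may then part company.
Nevertheless, Khinchin's theorem remains true.

\begin{thm}[Beck--Chen~\cite{BC1}]\label{thm1}
Suppose that $\LLL$ is a half-infinite geodesic which avoids the vertices of a finite polysquare surface~$\PPP$.
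Then $\LLL$ is superdense on $\PPP$ if and only if its slope is badly approximable.
\end{thm}

The substance of the theorem is the sufficiency of the condition.
This was obtained in~\cite{BCY} under a divisibility restriction on the digits, and we know of three proofs in general.
The original proof~\cite{BC1} applies the $3$-distance theorem to an interval exchange transformation, and analyzes chains of overlapping intervals through a nested sequence of cases.
A second and shorter proof of Beck and Chen~\cite{BC2} follows an interval through its successive splittings at vertices, forward and then backward in time, until an edge is repeated.
Southerland~\cite{S} treats general translation surfaces by means of bounded geodesics in moduli space and the dilatation of Teichm\"{u}ller maps.

Our purpose is to give a simpler proof.
Write $w\wedge z$ for the determinant of two vectors $w,z\in\Rr^2$.
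As we recall in Section~\ref{sec2}, a unit vector $v$ has badly approximable slope if and only if there is a constant $c>0$ such that
\begin{equation}\label{eq1.1}
\vert w\vert\,\vert w\wedge v\vert\ge c
\quad\mbox{for every nonzero $w\in\Zz^2$}.
\end{equation}
We establish sufficiency in the following explicit form.

\begin{thm}\label{thm2}
Suppose that $\PPP$ is a polysquare surface with $s$ squares, that the unit vector $v$ satisfies \eqref{eq1.1}, and that $0<r\le1$.
Then every geodesic segment with direction $v$ and length $(6/c)^{2s}/r$ which avoids the vertices passes within distance $r$ of every point of~$\PPP$.
\end{thm}

The idea is as follows.
Above each nonzero point of $\Tt^2$ lies a fibre of $s$ points of~$\PPP$.
Suppose that a segment passes near $m<s$ points of every fibre.
A point on the boundary of the neighborhood of the segment is not among those counted, so in a slightly larger neighborhood its fibre has $m+1$ points.
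We let these points flow.
They travel alongside the geodesic until their common projection comes close to the origin, and in one of the two directions of time this takes so long that the projection first passes near every point of the torus.
Thus a longer segment passes near $m+1$ points of every fibre.

Some of the ingredients are borrowed.
The plan of gaining one sheet at each of a sequence of scales is that of~\cite{BC1}, where the sheets missed by the geodesic are counted.
The use of whichever direction of time stays clear of the vertices occurs in~\cite{BC2}, and a similar device underlies the towers of Boshernitzan~\cite{B}; see also \cite[Section~3]{R}.
Counting the points of a set in each fibre is a standard tool for finite extensions of rotations, and Lemma~\ref{lem21} is the usual proof of one half of Khinchin's theorem.
The simplification comes from Lemma~\ref{lem31}, where one application of the intermediate value theorem does the work of the case analysis and the synchronization of intervals in~\cite{BC1}.
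We use no result from the earlier proofs, nor the fact that the geodesic is dense.

\section{Some prerequisites}\label{sec2}

An irrational number $\alpha$ has bounded digits if and only if $q\vert q\alpha-p\vert$ has a positive lower bound over all integers $q\ge1$ and~$p$; see \cite[Theorem~23]{K}.
If the unit vector $v$ has slope $\alpha$ and $w=(q,p)$, then
\begin{displaymath}
\vert w\wedge v\vert=\frac{\vert q\alpha-p\vert}{\sqrt{1+\alpha^2}}.
\end{displaymath}
Since $\vert w\vert\ge\max\{1,\vert q\vert\}$ for nonzero $w\in\Zz^2$, such a lower bound gives \eqref{eq1.1}.
Conversely, \eqref{eq1.1} excludes vertical and rational directions, and it gives such a lower bound because $\vert w\vert\le(2+\vert\alpha\vert)q$ when $q\ge1$ and $p$ is an integer nearest to~$q\alpha$.

Until the end of Section~\ref{sec4}, we fix $v$ and $c$ satisfying \eqref{eq1.1}.
The choice $w=(1,0)$ shows that $c\le1$.
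Let $\Vert x\Vert$ denote the distance from $x\in\Tt^2$ to~$0$.
We need two facts about lines on the torus.

\begin{lem}\label{lem21}
Let $T>0$, $u=\pm v$ and $x,y\in\Tt^2$.
Then $\Vert x+tu-y\Vert<2/(cT)$ for some $t\in[0,T]$.
\end{lem}

\begin{proof}
Let $u^\perp$ be a unit vector perpendicular to~$u$.
By Minkowski's theorem, a closed rectangle of area $4$ centered at the origin contains a nonzero integer point.
So there is a nonzero $w=au+bu^\perp\in\Zz^2$ with $\vert a\vert\le T$ and $\vert b\vert\le1/T$.
We may assume that $w$ has coprime coordinates and that $a\ge0$.
Since $\vert w\wedge v\vert=\vert b\vert$, we have $\vert w\vert\ge cT$ by \eqref{eq1.1}.

The closed geodesic $x+\lambda w$, $0\le\lambda\le1$, lifts to a family of parallel lines in the plane with spacing $1/\vert w\vert$.
Hence $\Vert x+\lambda w-y\Vert\le1/(2cT)$ for some $\lambda\in[0,1]$.
Take $t=\lambda a$, and note that $\vert tu-\lambda w\vert\le1/T\le1/(cT)$.
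\end{proof}

\begin{lem}\label{lem22}
Let $0<\rho\le1/4$ and $T=c/(8\rho)$, and let $x\in\Tt^2$ satisfy $\Vert x\Vert\ge\rho$.
Then for at least one of the two vectors $u=\pm v$, we have $\Vert x+tu\Vert\ge\rho$ for all $t\in[0,T]$.
\end{lem}

\begin{proof}
Suppose not, and regard $x$ as a point of the plane.
Then there are $t_1,t_2\in[0,T]$ such that $x+t_1v$ and $x-t_2v$ lie in open discs of radius $\rho$ with centers $z_1,z_2\in\Zz^2$ respectively.
The two discs are different, since a disc is convex and neither contains~$x$.
So $w=z_1-z_2$ is nonzero, and $\vert w-(t_1+t_2)v\vert<2\rho$.
It follows that $\vert w\wedge v\vert<2\rho$ and $\vert w\vert<2T+2\rho\le2T+\vert w\vert/2$.
Thus $\vert w\vert\,\vert w\wedge v\vert<4T\cdot2\rho=c$, contrary to \eqref{eq1.1}.
\end{proof}

We turn to the surface.
Reducing the coordinates in each square modulo~$1$ defines a map $\pi:\PPP\to\Tt^2$.
Let $\PPP^\circ$ be the surface with its vertices removed.
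Then $\pi:\PPP^\circ\to\Tt^2\setminus\{0\}$ is an $s$-sheeted covering map, and is locally a translation.
By a \textit{fibre} we mean a set $\pi^{-1}(x)$ with $x\ne0$, and by a \textit{segment} we mean a geodesic segment in $\PPP^\circ$ with direction~$v$.
For $p,p'\in\PPP^\circ$, let $d(p,p')$ be the infimum of the lengths of the paths in $\PPP^\circ$ that join them.
We say that $p$ is \textit{$r$-near} a segment $\Gamma$ if $d(p,\Gamma)<r$, with strict inequality.

Path lifting has the following two consequences.

(i) If $x,y\ne0$ and $\Vert x-y\Vert<R$, then there is a bijection from $\pi^{-1}(x)$ to $\pi^{-1}(y)$ which moves each point a distance less than~$R$.
Indeed, join $x$ to $y$ by a path of length less than~$R$, with a small detour around $0$ if necessary, and take its $s$ lifts.

(ii) If $\pi(p)+tv\ne0$ for all $t$ between $0$ and~$\tau$, then this path lifts to a geodesic from $p$ to a point which we denote by $p+\tau v$.
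Where it is defined, the flow $p\mapsto p+\tau v$ is one-to-one and is locally a translation.
In particular, it preserves the lengths of paths.

\section{Proof of Theorem~\ref{thm2}}\label{sec3}

The first of our two main lemmas gains a point in one fibre.

\begin{lem}\label{lem31}
Let $1\le m<s$ and $0<\delta<1/4$.
Suppose that every fibre has at least $m$ points $\delta$-near a segment~$\Gamma$.
Then there exists $x\in\Tt^2$ with $\Vert x\Vert\ge2\delta$ such that $\pi^{-1}(x)$ has at least $m+1$ points $2\delta$-near~$\Gamma$.
\end{lem}

The second passes from one fibre to all of them.

\begin{lem}\label{lem32}
Let $0<\rho\le1/4$ and $\Vert x\Vert\ge\rho$.
Suppose that $\pi^{-1}(x)$ has at least $k$ points $\rho$-near a segment~$\Gamma$, and that the segment $\Gamma'$ extends $\Gamma$ by a length of at least $c/(8\rho)$ at each end.
Then every fibre has at least $k$ points $(17\rho/c^2)$-near~$\Gamma'$.
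\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Put $K=36/c^2$.
We prove the following by induction on $m=1,\ldots,s$.
\begin{quote}
\textit{For every $0<r\le1$ and every segment of length $K^m/r$, every fibre has at least $m$ points $r$-near the segment.}
\end{quote}
The case $m=s$ says that every point of $\PPP^\circ$ is $r$-near the segment.
This gives the theorem, as the vertices are limits of such points.

The case $m=1$ follows from Lemma~\ref{lem21} with $T=K/r$, together with (i), since $2/(cT)<r$.

Suppose that the assertion holds for some $m<s$.
Let $\Gamma'$ be a segment of length $K^{m+1}/r$, and put $\delta=c^2r/34$.
Since
\begin{displaymath}
\frac{K^{m+1}}{r}=\frac{K^m}{\delta}+2\cdot\frac{K^m}{34\delta},
\end{displaymath}
the middle part $\Gamma$ of $\Gamma'$ of length $K^m/\delta$ leaves a length greater than $1/\delta$ at each end.
By the induction hypothesis, every fibre has at least $m$ points $\delta$-near~$\Gamma$.
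Lemma~\ref{lem31} now provides a point $x$ to which Lemma~\ref{lem32} applies with $\rho=2\delta$ and $k=m+1$.
As $17\rho/c^2=r$, every fibre has at least $m+1$ points $r$-near~$\Gamma'$.
\end{proof}

\section{Proof of Lemmas \ref{lem31} and~\ref{lem32}}\label{sec4}

\begin{proof}[Proof of Lemma~\ref{lem31}]
The set $X=\{p\in\PPP:\Vert\pi(p)\Vert\ge2\delta\}$ is a union of fibres.
It consists of the $s$ squares with a quarter disc of radius $2\delta<1/2$ removed at each corner.
Each truncated square is connected and contains the midpoints of its four edges, so $X$ is connected.

If every point of $X$ is $\delta$-near~$\Gamma$, then any fibre in $X$ will do, as $s\ge m+1$.
If not, then the continuous function $d(p,\Gamma)$ takes on $X$ a value at least~$\delta$.
Since $m\ge1$, it also takes a value less than~$\delta$.
Hence $d(p,\Gamma)=\delta$ for some $p\in X$.
The fibre through $p$ has $m$ points at distance less than $\delta$ from~$\Gamma$, and $p$ is not one of them.
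Take $x=\pi(p)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem32}]
Let $T=c/(8\rho)$, and let $y\in\Tt^2$ be nonzero.
Apply Lemma~\ref{lem21} in the direction $u$ given by Lemma~\ref{lem22}.
We obtain $\tau\in[-T,T]$ such that
\begin{equation}\label{eq4.1}
\Vert x+\tau v-y\Vert<\frac{16\rho}{c^2}
\end{equation}
and
\begin{equation}\label{eq4.2}
\Vert x+tv\Vert\ge\rho
\quad\mbox{for all $t$ between $0$ and $\tau$}.
\end{equation}

Suppose that $p\in\pi^{-1}(x)$ is $\rho$-near~$\Gamma$, and join $p$ to a point $p'\in\Gamma$ by a path in $\PPP^\circ$ of length less than~$\rho$.
Every point $z$ of this path satisfies $\Vert\pi(z)-x\Vert<\rho$, so \eqref{eq4.2} shows that $\pi(z)+tv\ne0$ for all $t$ between $0$ and~$\tau$.
By (ii), the whole path flows for time $\tau$ to a path of the same length from $p+\tau v$ to $p'+\tau v$.
The latter point lies on~$\Gamma'$, since $\vert\tau\vert\le T$.
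Hence $p+\tau v$ is $\rho$-near~$\Gamma'$.

As the flow is one-to-one, the fibre over $x+\tau v$ has at least $k$ points $\rho$-near~$\Gamma'$.
By \eqref{eq4.1} and (i), the fibre over $y$ has at least $k$ points whose distance from $\Gamma'$ is less than $\rho+16\rho/c^2\le17\rho/c^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec5}

Let the unit vector $v$ be the direction of~$\LLL$.
If the slope is badly approximable, then \eqref{eq1.1} holds for some $c>0$, and Theorem~\ref{thm2} with $r=1/n$ shows that $\LLL$ is superdense with $C=(6/c)^{2s}$.

Conversely, suppose that $\LLL$ is superdense with constant~$C$.
Let $w\in\Zz^2$ be nonzero, and choose an integer $n$ with $4\vert w\vert\le n\le5\vert w\vert$.
The formula $\chi(p)=w\wedge\pi(p)$ defines a map from $\PPP$ onto $\Rr/\Zz$ which stretches distances by a factor of at most~$\vert w\vert$, and
\begin{displaymath}
\chi(\LLL(t))=\chi(\LLL(0))+t(w\wedge v).
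\end{displaymath}
Choose $p\in\PPP$ with $\chi(p)=\chi(\LLL(0))+1/2$.
There exists $t\in[0,Cn]$ such that $\LLL(t)$ is within distance $1/n$ of~$p$, and then $\chi(\LLL(t))$ is within distance $1/4$ of~$\chi(p)$.
It follows that
\begin{displaymath}
\frac{1}{4}\le t\,\vert w\wedge v\vert\le5C\,\vert w\vert\,\vert w\wedge v\vert.
\end{displaymath}
Thus \eqref{eq1.1} holds with $c=1/(20C)$, and the slope is badly approximable.
\qed

\begin{remark}
If $\PPP$ is drawn as a region in the plane, one may prefer to measure distances without crossing glued edges.
This affects only the constant.
For $r\le1/2$, any point $p$ of a square is within $\sqrt{2}r$ of a point $p'$ of that square at distance at least $r$ from its boundary.
A segment that $p'$ is $r$-near then passes within $3r$ of $p$ inside the same square.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BC1}
J. Beck, W.W.L. Chen.
Generalization of a density theorem of Khinchin and diophantine approximation.
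\textit{J. Th\'{e}or. Nombres Bordeaux} \textbf{35} (2023), 511--542.

\bibitem{BC2}
J. Beck, W.W.L. Chen.
Time-quantitative density of non-integrable systems.
\\
\texttt{arxiv.org/abs/2104.09930}.

\bibitem{BCY}
J. Beck, W.W.L. Chen, Y. Yang.
Quantitative behavior of non-integrable systems (III).
\\
\texttt{arxiv.org/abs/2006.06213}.

\bibitem{B}
M. Boshernitzan.
Rank two interval exchange transformations.
\textit{Ergodic Theory Dynam. Systems} \textbf{8} (1988), 379--394.

\bibitem{K}
A.Ya. Khinchin.
\textit{Continued Fractions} (Dover, 1997).

\bibitem{R}
D. Robertson.
Mild mixing of certain interval exchange transformations.
\\
\texttt{arxiv.org/abs/1609.06003}.

\bibitem{S}
J. Southerland.
Superdensity and bounded geodesics in moduli space.
\\
\texttt{arxiv.org/abs/2201.10156}.

\end{thebibliography}

\end{document}
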